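\documentclass[11pt,runningheads]{llncs}
\usepackage{amsmath,amssymb,geometry,tikz}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{A Secant Argument for Repeated Sales to Naive and Sophisticated Buyers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Secant Argument for Repeated Sales}
\institute{}
\maketitle

\begin{abstract}
A seller without commitment power repeatedly offers a good to one buyer, who may be forward-looking (``sophisticated'') or myopic (``naive''). Patel, Pountourakis, and Taggart showed that with two periods and few naive buyers, equilibrium keeps the structure it has with none, and revenue strictly increases with the share of sophisticated buyers. We give a short, self-contained proof of both statements in full generality. The main observation is that the first-round price, measured as a quantile, is the point where a secant of one fixed convex function crosses the horizontal axis. Monotonicity of secant slopes then determines both the buyer's response to a price and the effect of changing the population. We also give a one-paragraph version of their proof of the infinite-horizon revenue guarantee.
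\end{abstract}

\section{Introduction}

A seller who remembers past purchases can use them to set future prices. A buyer who understands this will pass up some attractive offers in order to look less eager, and a seller who cannot commit loses revenue as a result. One might therefore expect the seller to welcome buyers who ignore the future. Patel, Pountourakis, and Taggart~\cite{ppt} proved that over two periods the opposite can hold: when most buyers are sophisticated, making more of them naive strictly lowers revenue.

The obstacle in proving this is that naive buyers give the seller's revenue curve two peaks after a rejection, and equilibrium requires her to randomize between them. The analysis in~\cite{ppt} constructs this randomized play and follows it as the population changes. This paper shows that one inequality between the heights of the two peaks is enough.

\subsection{Model and Contributions}

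We use the model of~\cite{ppt}. The buyer has a private, persistent value and is sophisticated with probability $\mu$. A naive buyer accepts any price up to his value. A sophisticated buyer accepts when his value clears a threshold determined in equilibrium. A two-period equilibrium is \emph{sophisticated-focused} if the price that follows a purchase is at least the first-round threshold $t$.

\paragraph{Results: Short Time Horizon}
Our main contribution is a new proof of the main two-period results of~\cite[Theorems 2 and 3]{ppt}: for $\mu$ near $1$, every equilibrium is sophisticated-focused, and revenue is strictly increasing in $\mu$. We define a price $P(t,\mu)$ by a secant of a convex function, which makes it strictly increasing in both arguments. We then show that any first-round price inducing threshold $t$ is at least $P(t,\mu)$, with equality in the sophisticated-focused case. Monotonicity in $t$ lets the seller hold the threshold fixed as $\mu$ grows. Monotonicity in $\mu$ shows that she earns more by doing so.

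The original proof uses nineteen lemmas, proved over eight appendices. The following parts of it are no longer needed (lemma numbers refer to~\cite{ppt}):
\begin{itemize}
\item finding the support of the randomized price (Lemma 3);
\item constructing second-round play that implements a given threshold (Lemma 5);
\item separately ruling out a second kind of continuation at the same price (Lemma 7);
\item differentiating the price and the revenue with respect to $\mu$ (Lemmas 6 and 8);
\item passing to the limit $\mu\to1$ and invoking the known solution there (Appendix J).
\end{itemize}

\paragraph{Results: Long Time Horizon}
For completeness we also prove the remaining principal result of~\cite{ppt}, the infinite-horizon revenue bound (their Theorem 5). Here the contribution is smaller. The seller's deviation is essentially theirs, and we only shorten its analysis, which turns out not to need threshold strategies.

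\subsection{Related Work}

The closest work is~\cite{ppt}, which contains the only earlier proofs of these theorems that we know of. We keep several of its ideas: fixing the threshold while $\mu$ varies, the criterion in Lemma~\ref{lem:accept}, the tie between the two peaks and the use of the higher-priced one to account for revenue, and excluding high thresholds because they earn little. The secant description of the price (Lemma~\ref{lem:secant}) and the bound valid for all continuations (Lemma~\ref{lem:reject}) are the new ingredients. No result of~\cite{ppt} is used without proof. Our statements concern every equilibrium; existence is a separate result~\cite[Theorem 1]{ppt}, which we neither use nor reprove.

Repeated sales without commitment go back to Hart and Tirole~\cite{ht} and Schmidt~\cite{schmidt}. The two-period game with only sophisticated buyers is treated by Fudenberg and Villas-Boas~\cite{fvb} and by Devanur, Peres, and Sivan~\cite{dps}, and our formulas reduce to theirs at $\mu=1$. See Immorlica et al.~\cite{ilpt} for the infinite horizon, and Acquisti and Varian~\cite{av} for other models of pricing on purchase history. Our convex function is a Legendre transform of the revenue curve, up to signs and a shift. The only tool we apply to it is the standard fact that the slope of a secant of a strictly convex function strictly increases with either endpoint.

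\section{Notation and Preliminaries}

\paragraph{Game Description}
The buyer privately learns his value $v\ge0$, which has distribution $F$, and whether he is sophisticated. In each of $T$ rounds the seller posts a nonnegative price. If the buyer accepts, the seller gains the price and the buyer gains $v$ minus the price. Both discount by $\delta$ per round.

\paragraph{Equilibrium}
In a \emph{perfect Bayesian equilibrium} (PBE), the seller and the sophisticated buyer best respond after every history, and the seller's beliefs follow Bayes' rule wherever it applies. The seller may randomize. In a \emph{threshold PBE}, a sophisticated buyer accepts exactly when $v$ is at least a threshold that depends on the history and the current price.

\subsection{Short-Horizon Setting}

In Sections~\ref{sec:warmup} and~\ref{sec:general} we take $T=2$, $\delta=1$, and $0<\mu\le1$. The value is independent of sophistication, and ``equilibrium'' means threshold PBE. We assume that $F$ is atomless with support $[0,1]$ and that $R(x)=x(1-F(x))$ is differentiable and strictly concave on $[0,1]$. The latter is implied by the assumption $R''<0$ of~\cite{ppt}. Let $p^*\in(0,1)$ maximize $R$, and let $R^*=R(p^*)$.

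All buyers are price takers in round 2. So after any first-round price $p$, on or off the path, equilibrium play is described by a \emph{continuation} $(p,t,a,r)$. Here $t$ is the first-round threshold, truncated to $[0,1]$, and $a$ and $r$ are the possibly random prices after an accept and a reject. We omit ``almost surely'' in statements about random prices. The first offer is accepted with probability
\[
q=\mu(1-F(t))+(1-\mu)(1-F(p)).
\]
A second-round price $x$ earns the following amounts from those who accepted and those who rejected, respectively:
\begin{align*}
A(x)&=\mu x\big(1-F(\max(x,t))\big)+(1-\mu)x\big(1-F(\max(x,p))\big),\\
B(x)&=\mu x\big(F(t)-F(x)\big)^++(1-\mu)x\big(F(p)-F(x)\big)^+.
\end{align*}
These curves are not normalized, and $A+B=R$. Sequential rationality implies that $a$ maximizes $A$ and $r$ maximizes $B$. If a decision has probability zero then its curve vanishes, so this assumes nothing about off-path beliefs. The continuation earns
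\begin{equation}\label{eq:rev}
pq+\max B+\max A.
\end{equation}
A sophisticated buyer gains $\Gamma(v)=v-p+\E[(v-a)^+]-\E[(v-r)^+]$ by accepting rather than rejecting. Since $\Gamma$ is continuous,
\begin{equation}\label{eq:buyer}
\Gamma(t)\le0\ \text{ if }t>0,\qquad\qquad \Gamma(t)\ge0\ \text{ if }t<1.
\end{equation}
A continuation is \emph{sophisticated-focused} if $a\ge t$. An equilibrium is sophisticated-focused if its on-path continuations are.

\section{Short-Horizon Warmup: Linear Demand}\label{sec:warmup}

This section illustrates the idea and is not used in the proofs. Let $F$ be uniform, $\mu<1$, and $0<p<t<1$. A mass $m=\mu t+(1-\mu)p$ of buyers rejects. On $[0,t]$, the curve $B$ is the larger of the two parabolas $x(m-x)$ and $\mu x(t-x)$, which cross at $x=p$. Their peaks have heights $W(m)$ and $\mu W(t)$, where $W(y)=y^2/4$.

If $a\ge t$, the threshold buyer is indifferent only when $\E[r]=p$. The seller must then be willing to price on each side of $p$, so $W(m)=\mu W(t)$. This gives $p=t\sqrt\mu/(1+\sqrt\mu)$, as in~\cite{ppt}, and this price increases in both $t$ and $\mu$.

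The monotonicity can also be seen without solving for $p$. The equations $m=\mu t+(1-\mu)p$ and $W(m)=\mu W(t)$ say that the points $(p,0)$, $(m,W(m))$, and $(t,W(t))$ are collinear. Raising $t$ or $\mu$ moves the endpoints of this secant to the right, and its intercept follows (Figure~\ref{fig:secant}). This argument works for general $F$ once $p$ and $t$ are replaced by $F(p)$ and $F(t)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw[->] (0,0)--(6,0);
\draw[->] (0,0)--(0,3.1);
\draw[thick,domain=0:5.5,smooth] plot (\x,{\x*\x/10}) node[right]{$W$};
\draw (1.875,0)--(5.4,2.82);
\draw[dotted] (3,0)--(3,0.9)--(0,0.9) node[left]{$\mu W(F(t))$};
\draw[dotted] (5,0)--(5,2.5)--(0,2.5) node[left]{$W(F(t))$};
\fill (1.875,0) circle (1.5pt) (3,0.9) circle (1.5pt) (5,2.5) circle (1.5pt);
\node at (1.875,-0.3) {$F(p)$};
\node at (3,-0.3) {$m$};
\node at (5,-0.3) {$F(t)$};
\end{tikzpicture}
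\caption{The first-round price is determined by the intercept of a secant of $W$.}
\label{fig:secant}
\end{figure}

\section{Short Horizon: General Analysis}\label{sec:general}

Section~\ref{sec:basic} identifies the thresholds of sophisticated-focused continuations. Section~\ref{sec:thresholds} finds the first-round price that goes with each of them. Section~\ref{sec:main} deduces the theorems.

\subsection{Basic Structural Results}\label{sec:basic}

\begin{lemma}\label{lem:order}
Every continuation has the following properties.
\begin{enumerate}
\item[(i)] If $t<1$, then $p\le t$. Hence $F(p)\le F(t)$ in all cases.
\item[(ii)] If $t>0$, then $r<t$ and $\E[r]\le p$.
\item[(iii)] If $0<t<1$ and $a\ge t$, then $p=\E[r]<t$ and $a=\max(t,p^*)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $t<\min(p,1)$, then $A(x)=qx$ on $[0,t]$ with $q>0$. So $a\ge t$ and $\Gamma(t)\le t-p<0$, contradicting~\eqref{eq:buyer}.
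(ii) The curve $B$ is positive on $(0,t)$ and, by (i), zero from $t$ on. So $r<t$ and $0\ge\Gamma(t)=\E[r]-p+\E[(t-a)^+]$.
(iii) Now $\Gamma(t)=0$ and $(t-a)^+=0$, so $p=\E[r]$. Also $A=R$ on $[t,\infty)$, where the unique maximizer is $\max(t,p^*)$.\qed
\end{proof}

Whether $a\ge t$ depends on the sign of
\[
\psi(t,\mu)=\mu(1-F(t))+(1-\mu)R'(t),\qquad 0<t<1.
\]
This is decreasing in $t$. It is nondecreasing in $\mu$, since concavity gives $R'(t)\le R(t)/t=1-F(t)$.

\begin{lemma}\label{lem:accept}
A continuation with $0<t<1$ is sophisticated-focused if and only if $\psi(t,\mu)\ge0$.
\end{lemma}
\begin{proof}
Let $g(x)=\mu x(1-F(t))+(1-\mu)R(x)$. Then $A\le g$ on $[0,t]$, with equality on $[p,t]$, and $g'(t)=\psi(t,\mu)$. The function $g$ is strictly concave or, when $\mu=1$, linear with positive slope. So if $\psi(t,\mu)\ge0$, then $A(x)\le g(x)<g(t)=A(t)$ for all $x<t$, and $a\ge t$.

Suppose instead that $\psi(t,\mu)<0$ and $a\ge t$. Then $R'(t)<0$, so Lemma~\ref{lem:order}(iii) gives $a=t>p$. But the left derivative of $A$ at $t$ is $\psi(t,\mu)<0$, so $t$ does not maximize $A$.\qed
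\end{proof}

\subsection{Thresholds and Secants}\label{sec:thresholds}

For $y\in[0,1]$, the monopoly revenue from the lowest-valued $y$ fraction of buyers is
\[
W(y)=\max_{0\le x\le1}\ x\,(y-F(x)).
\]
For $y>0$ the objective $R(x)-(1-y)x$ is strictly concave and vanishes at $0$ and $F^{-1}(y)$. Its unique maximizer $h(y)$ lies strictly between these points and solves $R'(h(y))=1-y$. Thus $h$ is positive and strictly increasing, with $h(1)=p^*$.

As a maximum of lines with slopes in $[0,1]$, the function $W$ is convex and continuous, and it has a supporting line of slope $h(y)$ at $y$. It is therefore strictly increasing and strictly convex, with $W(0)=0$.

\begin{definition}
Let $0<t\le1$. Set $P(t,1)=h(F(t))$. For $\mu<1$, let $P(t,\mu)$ be the solution $p\in(0,t)$ of
\begin{equation}\label{eq:balance}
W\big(\mu F(t)+(1-\mu)F(p)\big)=\mu W(F(t)).
\end{equation}
\end{definition}
There is exactly one solution. The left side is continuous and strictly increasing in $p$, too small at $p=0$ by strict convexity, and too large at $p=t$.

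\begin{lemma}\label{lem:secant}
The price $P(t,\mu)$ lies in $(0,p^*]$ and is strictly increasing in each argument.
\end{lemma}
\begin{proof}
First let $\mu<1$. Put $y=F(t)$, $z=F(P(t,\mu))$, and $m=W^{-1}(\mu W(y))\in(0,y)$. Equation~\eqref{eq:balance} says that
\[
(m,W(m))=\mu\,(y,W(y))+(1-\mu)\,(z,0).
\]
So $(z,0)$ lies on the secant of $W$ through $m$ and $y$. If $\sigma$ is the slope of this secant, then
\[
z=y-W(y)/\sigma=m-W(m)/\sigma .
\]
The slope $\sigma$ strictly increases with either endpoint. The first expression thus shows that $z$ strictly increases with $m$ when $y$ is fixed, and the second that it strictly increases with $y$ when $m$ is fixed. Raising $\mu$ raises $m$, and raising $t$ raises both $y$ and $m$. Either change therefore raises $P$.

It remains to include $\mu=1$. Strict convexity gives $\sigma<h(y)$, so $z<y-W(y)/h(y)=F(h(y))$. Hence $P(t,\mu)<P(t,1)\le p^*$. Finally, $P(t,1)$ strictly increases in $t$ because $h$ does.\qed
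\end{proof}

\begin{lemma}\label{lem:reject}
Every continuation with $t>0$ has $p\ge P(t,\mu)$. If also $t<1$ and the continuation is sophisticated-focused, then $p=P(t,\mu)$ and $\max B=\mu W(F(t))$.
\end{lemma}
\begin{proof}
Let $y=F(t)$. If $\mu=1$, then $r=h(y)=P(t,1)$ and $\max B=W(y)$, so Lemma~\ref{lem:order} gives both claims. Otherwise let $m=\mu y+(1-\mu)F(p)\le y$. For $x\in[0,t]$,
\[
B(x)=\max\big\{x(m-F(x)),\ \mu x(y-F(x))\big\},
\]
where the first entry attains the maximum if $x\le p$ and the second if $x\ge p$. Both entries peak in $[0,t]$, so $\max B=\max\{W(m),\mu W(y)\}$.

Since $\E[r]\le p$, some maximizer of $B$ is at most $p$. Hence $W(m)\ge\max B\ge\mu W(y)$, which says that $p\ge P(t,\mu)$. In the sophisticated-focused case $\E[r]=p$, so there is also a maximizer that is at least $p$. Then $\mu W(y)\ge\max B\ge W(m)$ as well, and equality holds throughout.\qed
\end{proof}

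\subsection{Main Results}\label{sec:main}

\begin{theorem}[{\cite[Theorem 2]{ppt}}]\label{thm:robust}
For each $F$ there is a $\mu_F<1$ such that every equilibrium with $\mu>\mu_F$ is sophisticated-focused.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3]{ppt}}]\label{thm:monotone}
If $\mu<\mu'\le1$, then a sophisticated-focused equilibrium at $\mu$ earns strictly less than every equilibrium at $\mu'$. In particular, for any $\mu_F$ as in Theorem~\ref{thm:robust}, revenue is strictly increasing on $(\mu_F,1]$, however equilibria are selected.
\end{theorem}

By~\eqref{eq:rev} and Lemmas~\ref{lem:order} and~\ref{lem:reject}, a sophisticated-focused continuation with $0<t<1$ earns
\begin{equation}\label{eq:pi}
\Pi(t,\mu)=(1-\mu)R(p)+\mu\big[p(1-F(t))+W(F(t))\big]+R(\max(t,p^*)),\qquad p=P(t,\mu).
\end{equation}
We take this as the definition of $\Pi$ for all $t\in(0,1)$ and $\mu\in(0,1]$. Both theorems follow from the next lemma.

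\begin{lemma}\label{lem:pi}
Let $0<t<1$. Then $\Pi(t,\mu)$ is strictly increasing in $\mu$. If $\psi(t,\mu)\ge0$, then every equilibrium at $\mu$ earns at least $\Pi(t,\mu)$.
\end{lemma}
\begin{proof}
Since $W(F(t))\ge p(F(t)-F(p))$, the bracket in~\eqref{eq:pi} is at least $R(p)$. So the expression in~\eqref{eq:pi} is nondecreasing in $\mu$ for fixed $p$. It is strictly increasing in $p\in[0,p^*]$ for fixed $\mu$. Lemma~\ref{lem:secant} now gives the first claim.

For the second, let the seller post $p=P(t,\mu)>0$, and let $t'$ be the threshold that the equilibrium prescribes in response. Then $t'>0$ by Lemma~\ref{lem:order}(i). Lemma~\ref{lem:reject} gives $P(t',\mu)\le P(t,\mu)$, so $t'\le t$ and $\psi(t',\mu)\ge0$. By Lemma~\ref{lem:accept} the continuation is sophisticated-focused, so Lemma~\ref{lem:reject} in fact gives $P(t',\mu)=P(t,\mu)$. Hence $t'=t$, and posting $p$ earns $\Pi(t,\mu)$.\qed
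\end{proof}

Since $\psi(p^*,\mu)>0$, every on-path continuation earns at least $\Pi(p^*,\mu)>R^*$. In particular it has $t>0$, because $t=0$ forces $p=0$ and $B=0$, and so earns $R^*$.

\begin{proof}[Theorem~\ref{thm:robust}]
Let $c=\Pi(p^*,\tfrac12)-R^*>0$. Choose $\tau\in(0,1)$ with $1-F(\tau)<c/4$. As $\psi(\tau,1)>0$, we can choose $\mu_F\in[\tfrac12,1)$ with $\psi(\tau,\mu_F)\ge0$ and $1-\mu_F<c/4$.

Let $\mu>\mu_F$. By Lemma~\ref{lem:pi}, an on-path continuation earns at least $\Pi(p^*,\mu)\ge R^*+c$. It earns at most $R^*+2q$, since $B\le R$ and a buyer who accepts pays at most $1$ per round. So $c/2\le q\le(1-F(t))+(1-\mu)$, which forces $t<\tau$. Then $\psi(t,\mu)\ge\psi(\tau,\mu_F)\ge0$, and Lemma~\ref{lem:accept} applies. By Lemma~\ref{lem:order}(iii) the price $a$ is also deterministic, as the definition in~\cite{ppt} requires.\qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:monotone}]
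Take an on-path continuation of a sophisticated-focused equilibrium at $\mu$. We know that $t>0$. Also $t<1$: otherwise $a\ge1$, so $\max A=0$ and $q=0$, and the revenue is only $R^*$. The equilibrium therefore earns $\Pi(t,\mu)$, and Lemma~\ref{lem:accept} gives $\psi(t,\mu')\ge\psi(t,\mu)\ge0$. By Lemma~\ref{lem:pi}, every equilibrium at $\mu'$ earns at least $\Pi(t,\mu')>\Pi(t,\mu)$.\qed
\end{proof}

\section{Long Horizon Analysis}

Now let $T=\infty$, $0<\delta<1$, and $\mu<1$, and drop the short-horizon assumptions on $F$. Naive and sophisticated buyers may have different value distributions with a common support $V$, and $F$ is their mixture. At a history where the seller's beliefs include naive types, let $\ell$ and $u$ be the lower and upper bounds of the naive support. The guarantee of~\cite{ppt} applies to equilibria with two properties at every such history.

\begin{property}[Naive-Justified Prices]\label{prop:prices}
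The seller's price lies in $[\ell,u]$.
\end{property}

\begin{property}[Revenue Above Baseline]\label{prop:revenue}
The seller's expected discounted revenue from that history on is at least $\ell/(1-\delta)$.
\end{property}

Accepting a price of at most $u$ leaves naive types in the beliefs and does not raise $u$. This is Bayes' rule, except when the price equals $u$ and $u$ is not an atom. In that case it is a convention on beliefs. The proof in~\cite{ppt} uses the same convention implicitly when it applies Property~\ref{prop:prices} to all later rounds.

\begin{theorem}[{\cite[Theorem 5]{ppt}}]
For every $p\in V$, every PBE with Properties~\ref{prop:prices} and~\ref{prop:revenue} earns at least $\frac{\delta}{1-\delta}\,p\,\big(1-F(\frac{p}{1-\delta})\big)$.
\end{theorem}
\begin{proof}
We may assume the bound is positive. Take $0<p_-<p<p_+<p/(1-\delta)$. Let the seller offer $p_+$, offer $p_-$ if that is rejected, and otherwise follow her equilibrium strategy. Since $V$ contains $p$ and a point above $p_+$, each of these two offers is accepted by a naive buyer with positive probability, and either sale leaves $\ell\ge p_-$. By Property~\ref{prop:revenue}, the seller's expected revenue given either sale is at least $\delta p_-/(1-\delta)$. Moreover, no buyer with $v>p_+/(1-\delta)$ rejects both offers. This is clear for a naive buyer. A sophisticated buyer who accepts $p_-$ leaves $u\le p_+$, so by Property~\ref{prop:prices} he can buy in every round from then on and obtain at least $(v-p_+)/(1-\delta)$. Rejecting $p_-$ yields at most $\delta v/(1-\delta)$, which is less. The seller can therefore secure $\frac{\delta}{1-\delta}\,p_-\big(1-F(\frac{p_+}{1-\delta})\big)$. Let $p_-\uparrow p$ and $p_+\downarrow p$, and use the right-continuity of $F$.\qed
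\end{proof}

\end{document}
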